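\documentclass[11pt]{amsart}
\usepackage[margin=3cm]{geometry}
\usepackage{amssymb,mathtools,hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\ve}{\varepsilon}
\DeclareMathOperator{\exc}{exc}
\DeclareMathOperator{\sz}{sz}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}

\title[Prevalence of the third law]{Prevalence of the third law of thermodynamics\\ for pair interactions}
\author{Claude}
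\date{Autonomous unpublished manuscript}

\begin{abstract}
A classical lattice model on $\Z^d$ obeys the third law of thermodynamics if its ground states have zero entropy. We prove that this property is prevalent among exponentially decaying interactions in every dimension, and that it remains prevalent among pair interactions and among Ising models. For a prevalent model, the entropy at inverse temperature $\beta$ is $O((\log\beta)^{-\gamma})$ for some $\gamma>0$. If many-body terms are allowed, any power-law decay suffices for prevalence. For a fixed range $k$, the residual entropy is $O(k^{-d}\log k)$ almost everywhere, and this order is sharp for $d\ge2$ and large alphabets. These results are the probabilistic counterpart of Radin's generic third law. The proofs adapt the concentration method of Hao, Koval, and Li.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

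This article establishes the third law of thermodynamics for almost every short-range classical lattice model, in every dimension and already within the class of two-body interactions.

In Planck's formulation, the law says that the entropy per site tends to zero with the temperature. Some models violate it, such as the triangular Ising antiferromagnet \cite{Wa50}. The usual explanation is that a violation needs finely tuned couplings, and this can be read topologically or probabilistically. Radin \cite{Ra89} proved the topological version in 1989. The probabilistic version says that the exceptional couplings form a null set. To our knowledge it has remained open for $d\ge2$, and for pair interactions of infinite range in every dimension. We prove it in the following form.

\begin{theorem}\label{thm:main}
Let $d\ge1$, and let $w$ be a weight such that, for some $c>0$,
\begin{equation}\label{eq:weight}
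w(2n)\ge n^c\,w(n)\quad\text{for all large }n.
\end{equation}
Let $\cB$ be a closed subspace of $\cB_w$ containing the Ising couplings of finite range. Then the set of interactions that obey the third law is prevalent in $\cB$. More precisely, there is $\gamma=\gamma(c,d)>0$ such that a prevalent $\Phi\in\cB$ admits a constant $C$ with
\begin{equation}\label{eq:rate}
H_\mu(n)\le Cn^{d-\gamma}\quad\text{for all $n\in\N$ and all $\mu\in\cM$ with }\exc_\Phi(\mu)\le 1/w(n).
\end{equation}
\end{theorem}

Here $\cB_w$ is the space of interactions on $\Z^d$ that are summable against $w$, and $\cM$ is the set of translation-invariant states. The number $H_\mu(n)$ is the entropy of a cube of side $n$, and $\exc_\Phi(\mu)$ is the energy per site in excess of the minimum. Full definitions are in Subsection~\ref{subs:setting}; hard-core constraints are allowed. Condition \eqref{eq:weight} holds for $w(n)=e^{\lambda n^\alpha}$ and for $w(n)=e^{\lambda(\log n)^2}$, where $\lambda,\alpha>0$. One may take for $\cB$ the whole space $\cB_w$, the pair interactions in it, or only the Ising models with Hamiltonian $\sum J(x-y)\sigma_x\sigma_y$.

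Prevalence \cite{HSY92} replaces ``almost every'' in a Banach space $\cB$. A Borel set $P\subseteq\cB$ is \emph{prevalent} if some compactly supported probability measure $\nu$ on $\cB$ satisfies $\nu\{\Xi:\Phi+\Xi\in P\}=1$ for every $\Phi\in\cB$.

Two further results complete the picture. The first shows that, with many-body terms, very little decay is needed.

\begin{theorem}\label{thm:slow}
Let $w$ be a weight with $\inf_{n\ge2}w(n)/(\log n)^3>0$. Then the set of interactions that obey the third law is prevalent in $\cB_w$.
\end{theorem}

The second determines how badly the law can fail in the finite-dimensional space $\cF_k$ of energy functions that depend on a cube of side $k$. We write $s(f)$ for the residual entropy, $q$ for the number of spin values, and $r_0$ for the range of the hard-core constraint.

\begin{theorem}\label{thm:finite}
Let $k\ge\max\{3,r_0\}$.
\begin{enumerate}
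\item[(i)] Lebesgue almost every $f\in\cF_k$ satisfies $s(f)\le C(d,q)\,k^{-d}\log k$.
\item[(ii)] If $d\ge2$, $q\ge9^d$, and there is no hard-core constraint, then $s(f)\ge d\,(9k)^{-d}\log k$ on a nonempty open subset of $\cF_k$.
\end{enumerate}
\end{theorem}

We do not treat quantum spins. For pair interactions with only power-law decay, the question of prevalence remains open.

\subsection{Setting and terminology}\label{subs:setting}

Fix a finite set $A\subseteq\Z$ of $q\ge2$ spin values. Write $|x|$ for the supremum norm on $\Z^d$, and put $Q_n=\{0,\dots,n-1\}^d$. An \emph{$n$-cube} is a translate of $Q_n$. An \emph{$n$-window} of a pattern is its restriction to an $n$-cube, read as an element of $A^{Q_n}$. Translations act by $(T^x\sigma)_y=\sigma_{x+y}$.

Fix $r_0\in\N$ and a set of \emph{admissible} patterns on $Q_{r_0}$. Let $\Omega\subseteq A^{\Z^d}$ be the set of configurations whose $r_0$-windows are all admissible, and assume that $\Omega\ne\emptyset$. Let $\cM$ be the compact set of translation-invariant Borel probability measures on $\Omega$. For $\mu\in\cM$, let $H_\mu(n)$ be the Shannon entropy of the marginal of $\mu$ on $Q_n$. The \emph{entropy} $h(\mu)=\inf_n n^{-d}H_\mu(n)$ is upper semicontinuous in $\mu$.

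For a continuous function $f$ on $A^{\Z^d}$, write $\mu(f)=\int f\,d\mu$ and define
\[
e(f)=\min_{\mu\in\cM}\mu(f),\qquad \exc_f(\mu)=\mu(f)-e(f),\qquad s(f)=\max\{h(\mu):\exc_f(\mu)=0\}.
\]
Measures with $\exc_f(\mu)=0$ are the \emph{ground states}, and $s(f)$ is the \emph{residual entropy}. By compactness, $s$ is upper semicontinuous in $f$. We say that $f$ \emph{obeys the third law} if $s(f)=0$. The space $\cF_k$ consists of the functions of $\sigma|_{Q_k}$.

An \emph{interaction} $\Phi$ is a translation-invariant family of functions $\Phi_X\colon A^X\to\R$, indexed by the nonempty finite sets $X\subseteq\Z^d$. Let $\sz(X)$ be the side of the smallest cube containing $X$. A \emph{weight} is a nondecreasing function $w\colon\N\to[1,\infty)$, and $\cB_w$ is the separable Banach space of interactions with
\[
\|\Phi\|_w=\sum_{X\ni0}w(\sz(X))\,\|\Phi_X\|_\infty<\infty .
\]
An \emph{Ising coupling} is an interaction whose only terms are $\Phi_{\{x,y\}}(\sigma)=J(x-y)\sigma_x\sigma_y$, with $J$ even. The \emph{energy function} $f_\Phi$ is the sum of $\Phi_X$ over the sets $X$ whose coordinatewise minimum is $0$. Thus $\mu(f_\Phi)$ is the energy per site. We write $\exc_\Phi$ and $s(\Phi)$ for $\exc_{f_\Phi}$ and $s(f_\Phi)$.

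An equilibrium state $\mu_\beta$ at inverse temperature $\beta$ maximizes $h(\mu)-\beta\exc_\Phi(\mu)$. Hence $h(\mu_\beta)\ge s(\Phi)$ and $\exc_\Phi(\mu_\beta)\le\beta^{-1}\log q$. It follows that $h(\mu_\beta)\to s(\Phi)$ as $\beta\to\infty$, so our definition agrees with Planck's. Moreover, \eqref{eq:rate} gives $h(\mu_\beta)\le Cn^{-\gamma}$ once $\beta\ge w(n)\log q$. For $w(n)=e^{\lambda n}$ this reads
\[
h(\mu_\beta)=O\bigl((\log\beta)^{-\gamma}\bigr)\quad\text{as }\beta\to\infty .
\]

\subsection{Previous results}

Aizenman and Lieb \cite{AL81} related the residual entropy to the degeneracy of finite-volume ground states under suitable boundary conditions. Uniqueness of the invariant ground state does not imply the law, since Radin \cite{Ra91} built short-range models whose unique ground state has positive entropy. On a chain, finite-range models have periodic ground states \cite{RS83}, and positive residual entropy requires a tie between two periodic configurations. Canright and Watson \cite{CW96} (see also \cite{WCS97}) found that such ties occur on open sets of couplings once the range is fixed and a symmetry is imposed. Ising couplings carry symmetries automatically, so Theorem~\ref{thm:main} cannot be proved by breaking all ties.

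For interactions of infinite range, the closest result in statistical mechanics is Radin's theorem \cite{Ra89} on generic short-range lattice gases. In ergodic optimization, where $d=1$, Morris \cite{Mo08} proved that zero entropy is generic for H\"older potentials, and Contreras \cite{Co16} that periodicity is. Prevalence of periodicity was obtained for very fast decay in \cite{BZ16,DLZ24}, and for H\"older potentials by Hao, Koval, and Li \cite{HKL26}, whose first step is the prevalence of zero entropy. These prevalence proofs perturb by arbitrary functions of long words, and they approximate by periodic orbits. The first tool is unavailable among pair interactions. The second is unavailable for $d\ge2$, where $\Omega$ may have no periodic point \cite{Be66}.

Finally, quantum codes on expander graphs violate the law robustly \cite{YL24}, and it has been argued that geometric locality should rule this out \cite{LGAB24}. Theorem~\ref{thm:main} confirms the classical analog of that expectation.

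\subsection{Idea of the proof}

The scheme comes from \cite[Section~6]{HKL26}. There, a random perturbation forces all nearly optimal paths with given endpoints to contain each word equally often. Few paths share these counts, and iteration over a geometric sequence of scales bounds the complexity. We keep this scheme but have to replace two of its steps. No result of \cite{HKL26} is used.

\subsubsection{Same concentration -- Section~\ref{sec:i}}
The endpoints of a path become the frame of a cube. For $d\ge2$ there are too many frames for a union bound. We therefore apply the $\delta$-argument of \cite{HKL26} to invariant measures, and pass to finite cubes by resampling. If two fillings of the same frame often had different pair counts, then always choosing the larger count, or always the smaller, would give two nearly optimal states with different correlations. The $\delta$-argument makes this unlikely.

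\subsubsection{Counting -- Section~\ref{sec:ii}}
Pair counts carry far less information than word counts, and we do not try to recover a pattern from them. We use only that they are bilinear. If two adjacent subcubes could be changed independently, the mixed difference of some pair count would be nonzero. So the compatible pairs of fillings form a graph without $4$-cycles, and the K\H{o}v\'ari--S\'os--Tur\'an bound \cite{KST54} removes a fixed fraction of the entropy at every scale.

\subsubsection{Slow decay and finite range -- Sections~\ref{sec:slow} and~\ref{sec:finite}}
Here we perturb the energy of every $k$-window, and cannot afford to lose a factor equal to the number of windows. In \cite[Section~7]{HKL26} such a loss is avoided by sampling from an $\ell^1$-ball. We use the analogous exponential density and integrate by parts at positive temperature. Averaging a susceptibility over random parameters is a familiar device for disordered systems; compare \cite{AW90}.

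\smallskip
Section~\ref{sec:prelim} collects the tools, and Section~\ref{sec:reduction} reduces Theorem~\ref{thm:main} to the two statements verified in Sections~\ref{sec:i} and~\ref{sec:ii}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Truncations}
For $b\in\N$, let $f^b_\Phi\in\cF_b$ be the part of $f_\Phi$ coming from sets with $\sz(X)\le b$. Then
\begin{equation}\label{eq:trunc}
\|f_\Phi-f_\Phi^b\|_\infty\le\|\Phi\|_w/w(b).
\end{equation}

\subsection{A Hilbert brick of Ising couplings}\label{subs:brick}
Following \cite{BZ16}, we take a product of intervals as the space of perturbations. Let $R=\{r\in\Z^d:r_1>0\}$. For $r\in R$, put
\[
g_r(\sigma)=\sigma_0\sigma_r,\qquad a_r=\frac{1}{|r|^{d+1}\,w(|r|+1)} .
\]
Let $\xi_r$, $r\in R$, be independent and uniform in $[-a_r,a_r]$. Let $\Xi$ be the Ising coupling with $J(\pm r)=\xi_r$ for $r\in R$, and $J=0$ elsewhere. Since $\sum_ra_rw(|r|+1)<\infty$, the coupling $\Xi$ is a limit of finite-range couplings, uniformly in $\xi$. Hence $\xi\mapsto\Xi$ is continuous, and the law of $\Xi$ has compact support in the space $\cB$ of Theorem~\ref{thm:main}. For $\mu\in\cM$ we have $\mu(f_\Xi)=\sum_r\xi_r\,\mu(g_r)$.

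\subsection{The $\delta$-argument}
For continuous $f,g$ and $\ve>0$, define
\[
W(f,g,\ve)=\max\{\mu(g)-\nu(g):\mu,\nu\in\cM,\ \exc_f(\mu)\le\ve,\ \exc_f(\nu)\le\ve\}.
\]
This quantity is upper semicontinuous in $f$, hence measurable. The next lemma is the one-parameter form of the $\delta$-argument. It is a relative of the isolation lemma \cite{MVV87}.

\begin{lemma}\label{lem:delta}
If $t$ is uniform in $[-a,a]$, then $\E\,W(f+tg,g,\ve)\le3\sqrt{\|g\|_\infty\,\ve/a}$.
\end{lemma}

\begin{proof}
Assume $g\ne0$. Put $\varphi(t)=e(f+tg)$, fix $\delta>0$, and put $\psi(t)=\varphi(t)-\varphi(t-\delta)$. Then $|\psi|\le\delta\|g\|_\infty$. If $\mu$ and $\nu$ have excess at most $\ve$ for $f+tg$, then
\[
\varphi(t-\delta)\le\varphi(t)+\ve-\delta\mu(g)\quad\text{and}\quad\varphi(t+\delta)\le\varphi(t)+\ve+\delta\nu(g).
\]
Adding these inequalities gives $\delta\,W(f+tg,g,\ve)\le\psi(t)-\psi(t+\delta)+2\ve$. Moreover,
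\[
\int_{-a}^a\bigl(\psi(t)-\psi(t+\delta)\bigr)\,dt=\int_{-a}^{-a+\delta}\psi-\int_a^{a+\delta}\psi\le2\delta^2\|g\|_\infty .
\]
So the expectation is at most $\delta\|g\|_\infty/a+2\ve/\delta$. Take $\delta=\sqrt{a\ve/\|g\|_\infty}$.
\end{proof}

\subsection{Cells, frames, and resampling}\label{subs:cells}
Let $b\ge r_0$ and $N>2b$ be integers. The \emph{core} of $Q_N$ is $\{b,\dots,N-b-1\}^d$, and the \emph{frame} $F$ is the rest of $Q_N$. The cubes $Nz+Q_N$, $z\in\Z^d$, are called \emph{cells}. Each has its own translated core and frame. We use the following fact repeatedly:
\begin{equation}\label{eq:cells}
\text{a $b$-cube that meets the core of a cell is contained in that cell.}
\end{equation}
For $\sigma\in A^{Q_N}$ and $r\in R$, define the integer \emph{pair count}
\[
G_r(\sigma)=\sum_{x:\ x,\,x+r\in Q_N}\sigma_x\sigma_{x+r}.
\]

\begin{lemma}\label{lem:resample}
Let $\Phi\in\cB_w$, $\mu\in\cM$, and $r\in R$ with $|r|<b$. Let $\sigma,\sigma'\in A^{Q_N}$ be random patterns, each distributed according to $\mu$, that agree on $F$ and are conditionally independent given their restriction to $F$. If $\ve>0$ and $\ve\ge2\exc_\Phi(\mu)+4\|\Phi\|_w/w(b)$, then
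\[
\P\bigl(G_r(\sigma)\ne G_r(\sigma')\bigr)\le N^d\,W(f_\Phi,g_r,\ve).
\]
\end{lemma}

\begin{proof}
Sample $\omega\in\Omega$ from $\mu$. In each cell, draw two patterns from the law of $\mu$ on that cell, conditioned on the restriction of $\omega$ to its frame. Make all draws independent given $\omega$. Build $\omega^+$ by using in each cell the pattern with the larger value of $G_r$, or the first pattern in case of a tie. Build $\omega^-$ from the other patterns.

Both $\omega^+$ and $\omega^-$ agree with $\omega$ on all frames. By \eqref{eq:cells} and $b\ge r_0$, both lie in $\Omega$ almost surely. Their laws are invariant under $N\Z^d$. Averaging over the translations by $Q_N$ gives measures $\nu^+,\nu^-\in\cM$.

On a single cell, the average of the laws of $\omega^+$ and $\omega^-$ is the marginal of $\mu$. The same holds on any set that avoids the cores. By \eqref{eq:cells}, it follows that $\nu^+(u)+\nu^-(u)=2\mu(u)$ for every $u\in\cF_b$. Taking $u=f^b_\Phi$ and using \eqref{eq:trunc}, we get
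\[
\exc_\Phi(\nu^+)+\exc_\Phi(\nu^-)\le2\exc_\Phi(\mu)+4\|\Phi\|_w/w(b)\le\ve .
\]
Both terms on the left are nonnegative, so $\nu^+(g_r)-\nu^-(g_r)\le W(f_\Phi,g_r,\ve)$.

A pair $\{x,x+r\}$ fits in a $b$-cube. If it is not contained in one cell, then it avoids the cores, so $\omega^+$ and $\omega^-$ agree on it. Therefore
\[
\nu^+(g_r)-\nu^-(g_r)=N^{-d}\,\E\,|G_r(\sigma)-G_r(\sigma')| .
\]
Since $G_r$ takes integer values, the lemma follows.
\end{proof}

\section{Reduction to rigidity}\label{sec:reduction}

Throughout Sections~\ref{sec:reduction}--\ref{sec:ii}, the weight satisfies \eqref{eq:weight}. Let $p\ge2$ be the least integer with $c(p-1)\ge7d+5$, and put
\[
D=2^p,\qquad K=2D+2,\qquad\theta=1-\tfrac14K^{-d}.
\]
These constants depend only on $c$ and $d$. Applying \eqref{eq:weight} $p-1$ times gives
\begin{equation}\label{eq:ratio}
w(Dn)\ge n^{7d+5}\,w(2n)\quad\text{for all large }n.
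\end{equation}
At scale $n$ we use cells with $b=Dn$ and $N=Kn$, so that the core has side $2n$. We consider the lags in $R_n=\{r\in R:|r|<2n\}$.

\begin{definition}
A measure $\mu\in\cM$ is \emph{$n$-rigid} if there is a map $\chi\colon A^F\to\Z^{R_n}$ such that
\[
\mu\bigl\{\sigma:G_r(\sigma|_{Q_N})=\chi_r(\sigma|_F)\text{ for all }r\in R_n\bigr\}\ge1-n^{-d-1}.
\]
\end{definition}

\begin{theorem}\label{thm:steps}
Let $\Xi$ be the random coupling of Subsection~\ref{subs:brick}.
\begin{enumerate}
\item[(i)] Let $\Phi\in\cB_w$. Almost surely, for all large $i$, every $\mu\in\cM$ with $\exc_{\Phi+\Xi}(\mu)\le1/w(DK^i)$ is $K^i$-rigid.
\item[(ii)] Let $j\ge1$. If $\mu\in\cM$ is $K^i$-rigid for all $j\le i<2j$, then $H_\mu(K^{2j})\le3\theta^jK^{2jd}\log q$.
\end{enumerate}
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:main} assuming Theorem~\ref{thm:steps}]
Define $\gamma>0$ by $\theta=K^{-2\gamma}$. Fix $\Phi\in\cB$ and a value of $\Xi$ for which the conclusion of (i) holds. Given a large $n$, choose $j$ with $K^{2j}\le n<K^{2j+2}$, and suppose that $\exc_{\Phi+\Xi}(\mu)\le1/w(n)$.

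For $j\le i<2j$ we have $DK^i\le n$, so $\mu$ is $K^i$-rigid. The cube $Q_n$ is covered by at most $(2n/K^{2j})^d$ cubes of side $K^{2j}$. By (ii) and subadditivity,
\[
H_\mu(n)\le3\cdot2^d\,\theta^jn^d\log q\le3\cdot2^dK^{2\gamma}\,n^{d-\gamma}\log q .
\]
Enlarging the constant takes care of the finitely many remaining $n$. Thus $\Phi+\Xi$ satisfies \eqref{eq:rate} almost surely. In particular, its ground states have zero entropy.

It remains to check measurability. For fixed $C$ and $n$, consider the interactions that admit $\mu$ with excess at most $1/w(n)$ and $H_\mu(n)\ge Cn^{d-\gamma}$. They form a closed set, because $\cM$ is compact. Hence \eqref{eq:rate} defines a Borel set, and so does the condition $s(\Phi)=0$, by upper semicontinuity. The law of $\Xi$ shows that both sets are prevalent.
\end{proof}

\section{Verification of Theorem~\ref{thm:steps}~(i)}\label{sec:i}

Let $B$ be the maximum of $\|\Phi+\Xi\|_w$ over all values of $\xi$. For large $n$, put
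\[
\ve_n=\frac{2+4B}{w(Dn)},\qquad\eta_n=(Kn)^d\sum_{r\in R_n}W(f_{\Phi+\Xi},g_r,\ve_n).
\]
Below, $C$ denotes constants that do not depend on $n$.

Fix $r\in R_n$, condition on all coordinates of $\xi$ other than $\xi_r$, and apply Lemma~\ref{lem:delta}. Since $a_r\ge(2n)^{-d-1}/w(2n)$, inequality \eqref{eq:ratio} gives
\[
\E\,W(f_{\Phi+\Xi},g_r,\ve_n)\le C\Bigl(n^{d+1}\,\frac{w(2n)}{w(Dn)}\Bigr)^{1/2}\le Cn^{-3d-2}.
\]
As $|R_n|\le(4n)^d$, we obtain $\E\,\eta_n\le Cn^{-d-2}$. Markov's inequality yields $\P(\eta_n>n^{-d-1})\le C/n$, which is summable along $n=K^i$. By the Borel--Cantelli lemma, almost surely $\eta_n\le n^{-d-1}$ for all large $n$ of this form.

Fix such a $\xi$ and such an $n$, and let $\exc_{\Phi+\Xi}(\mu)\le1/w(Dn)$. Write $G=(G_r)_{r\in R_n}$, and let $\sigma,\sigma'$ be as in Lemma~\ref{lem:resample}. That lemma, applied to $\Phi+\Xi$ and summed over $r\in R_n$, shows that
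\[
\P\bigl(G(\sigma)\ne G(\sigma')\bigr)\le\eta_n\le n^{-d-1}.
\]
For each frame pattern, let $\chi$ be a most likely value of $G$ conditioned on that pattern. Any probability vector $(p_v)$ satisfies $\max_vp_v\ge\sum_vp_v^2$. Hence
\[
\P\bigl(G(\sigma)=\chi(\sigma|_F)\bigr)\ge\P\bigl(G(\sigma)=G(\sigma')\bigr)\ge1-n^{-d-1},
\]
and $\mu$ is $n$-rigid. \qed

\section{Verification of Theorem~\ref{thm:steps}~(ii)}\label{sec:ii}

\subsection{Fillings with the same pair counts}
At scale $n$, partition $Q_N$ into $K^d$ cubes of side $n$, called \emph{tiles}. The frame is a union of tiles. The core contains two tiles $B_1$ and $B_2=B_1+(n,0,\dots,0)$.

\begin{lemma}\label{lem:rect}
Fix a pattern on $Q_N\smallsetminus(B_1\cup B_2)$. Write $G_r(u,v)$ for the pair count of its extension by $u\in A^{B_1}$ and $v\in A^{B_2}$. If $u\ne u'$ and $v\ne v'$, then for some $r\in R_n$,
\[
G_r(u,v)-G_r(u',v)-G_r(u,v')+G_r(u',v')\ne0 .
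\]
\end{lemma}

\begin{proof}
Only pairs with one site in each of the two tiles contribute to this expression. Since $r_1>0$, it equals
\[
\sum_{x\in B_1,\ x+r\in B_2}(u_x-u'_x)(v_{x+r}-v'_{x+r}).
\]
Order $\Z^d$ lexicographically. Let $x^*$ be the largest site where $u$ and $u'$ differ, and let $y^*$ be the smallest site where $v$ and $v'$ differ. Then $r=y^*-x^*$ lies in $R_n$. For this $r$, a nonzero term requires $x\le x^*$ and $x+r\ge y^*$, hence $x=x^*$. So the sum has exactly one nonzero term.
\end{proof}

\begin{lemma}\label{lem:count}
Let $\cS\subseteq A^{Q_n}$ have at most $M$ elements, where $M\ge16$, and let $\chi\colon A^F\to\Z^{R_n}$. Let $\cS'$ be the set of $\sigma\in A^{Q_N}$ whose restrictions to all tiles lie in $\cS$ and which satisfy $G_r(\sigma)=\chi_r(\sigma|_F)$ for all $r\in R_n$. Then $|\cS'|\le M^{K^d-1/4}$.
\end{lemma}

\begin{proof}
There are at most $M^{K^d-2}$ ways to fill the tiles other than $B_1$ and $B_2$. Such a filling determines $\chi(\sigma|_F)$. Its completions in $\cS'$ are the edges of a bipartite graph on two copies of $\cS$, and by Lemma~\ref{lem:rect} this graph has no $4$-cycle.

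We recall the bound of \cite{KST54}. Let the graph have $m$ edges, and let $d_u$ be the degrees on one side. Two vertices on the other side have at most one common neighbor, so
\[
m^2/M-m\le\sum_ud_u(d_u-1)\le M^2 .
\]
Hence $m\le M+M^{3/2}\le2M^{3/2}\le M^{7/4}$, and the lemma follows.
\end{proof}

\subsection{Iteration over scales}
We construct sets $\cS_i\subseteq A^{Q_{K^i}}$ for $j\le i\le2j$. Let $\cS_j$ be the set of all patterns. It has $M_j=q^{K^{jd}}\ge16$ elements. Given $\cS_i$, let $\cS_{i+1}$ be the set $\cS'$ of Lemma~\ref{lem:count}, formed with the map $\chi$ provided by $K^i$-rigidity. By induction,
\[
\log|\cS_{2j}|\le\bigl(K^d-\tfrac14\bigr)^j\log M_j=\theta^jK^{2jd}\log q .
\]
Let $\delta_i$ be the $\mu$-probability that the pattern on $Q_{K^i}$ is not in $\cS_i$. Then $\delta_j=0$, and invariance and rigidity give $\delta_{i+1}\le K^d\delta_i+K^{-i(d+1)}$. Therefore
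\[
\delta_{2j}\le\sum_{i=j}^{2j-1}K^{d(2j-1-i)-i(d+1)}\le2K^{-d}K^{-j}\le\theta^j .
\]
Conditioning on whether the pattern lies in $\cS_{2j}$, we conclude that
\[
H_\mu(K^{2j})\le\log2+\log|\cS_{2j}|+\delta_{2j}K^{2jd}\log q\le3\theta^jK^{2jd}\log q .
\]
This proves Theorem~\ref{thm:steps}~(ii), and with it Theorem~\ref{thm:main}. \qed

\section{Slowly decaying interactions}\label{sec:slow}

For $\beta>0$, define $S_\beta(f)=\sup_{\mu\in\cM}\bigl(h(\mu)-\beta\exc_f(\mu)\bigr)$. Directly from the definition,
\begin{equation}\label{eq:Sbeta}
s(f)\le S_\beta(f)\quad\text{and}\quad|S_\beta(f)-S_\beta(f')|\le2\beta\|f-f'\|_\infty .
\end{equation}

\subsection{Same window concentration}
Given $k\in\N$ and $a>0$, let $\zeta_u$, $u\in A^{Q_k}$, be independent with density $e^{-|t|/a}/(2a)$. Let $g_\zeta\in\cF_k$ be the function that takes the value $\zeta_u$ when $\sigma|_{Q_k}=u$.

\begin{prop}\label{prop:windows}
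Let $b\ge\max\{k,r_0\}$, $N>2b$, $f\in\cF_b$, and $\beta>0$. Put
\[
\alpha=\frac{2db}{N}\log q+\frac{\log(2N^d)}{k^d}.
\]
Then $\E\,\bigl(S_\beta(f+g_\zeta)-\alpha\bigr)_+\le2\log q/(\beta a)$.
\end{prop}

\begin{proof}
\emph{Step 1: finite volume.} Let $\Lambda=Q_{mN}$ and $I=\{x:x+Q_b\subseteq\Lambda\}$. On the patterns on $\Lambda$ whose $r_0$-windows are admissible, define
\[
U(\sigma)=\sum_{x\in I}(f+g_\zeta)(T^x\sigma).
\]
Let $\pi$ be the probability measure proportional to $e^{-\beta U}$, and let $H(\pi)$ be its Shannon entropy. For $\mu\in\cM$, the finite Gibbs inequality gives
\[
|\Lambda|\,h(\mu)-\beta|I|\,\mu(f+g_\zeta)\le H(\pi)-\beta\pi(U)\le H(\pi)-\beta\min U .
\]
Extend minimizers of $U$ arbitrarily to $\Z^d$. As $m\to\infty$, their empirical measures over $\Lambda$ accumulate in $\cM$, so $\liminf_m\min U/|\Lambda|\ge e(f+g_\zeta)$. It follows that
\begin{equation}\label{eq:finitevol}
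S_\beta(f+g_\zeta)\le\liminf_{m\to\infty}H(\pi)/|\Lambda| .
\end{equation}

\emph{Step 2: the variance.} Let $V_u(\sigma)$ be the number of $x\in I$ such that the window of $\sigma$ on $x+Q_k$ is $u$. Then $\partial\pi(V_u)/\partial\zeta_u=-\beta\Var_\pi(V_u)$. Integration by parts in $\zeta_u$ gives
\[
\beta\,\E\Var_\pi(V_u)=-a^{-1}\,\E\bigl[\pi(V_u)\sgn\zeta_u\bigr]\le a^{-1}\,\E\,\pi(V_u).
\]
Since $\sum_uV_u=|I|\le|\Lambda|$, we obtain
\begin{equation}\label{eq:var}
\E\sum_u\Var_\pi(V_u)\le|\Lambda|/(\beta a).
\end{equation}

Now fix $\zeta$. The cube $\Lambda$ consists of $m^d$ cells, which we index by $z$. By \eqref{eq:cells}, the cores are conditionally independent under $\pi$ given all the frames. Let $V_{u,z}$ count the $k$-windows equal to $u$ inside cell $z$. Again by \eqref{eq:cells}, the difference $V_u-\sum_zV_{u,z}$ depends only on the frames.

Let $\sigma,\sigma'$ have law $\pi$, agree on the frames, and be conditionally independent given them. Write $\langle\cdot\rangle$ for the expectation over this pair. A variance is at least the mean of the conditional variance, so
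\[
\Var_\pi(V_u)\ge\tfrac12\sum_z\bigl\langle(V_{u,z}(\sigma)-V_{u,z}(\sigma'))^2\bigr\rangle .
\]
Call a $k$-window of $\sigma$ in cell $z$ \emph{new} if its pattern does not occur in $\sigma'$ inside that cell. Let $Y_z$ be the number of new windows in cell $z$. The counts are integers, so $Y_z\le\sum_u(V_{u,z}(\sigma)-V_{u,z}(\sigma'))^2$. By \eqref{eq:var},
\begin{equation}\label{eq:new}
\E\sum_z\langle Y_z\rangle\le2|\Lambda|/(\beta a).
\end{equation}

\emph{Step 3: the entropy.} The frames occupy at most a fraction $2db/N$ of $\Lambda$. The conditional entropy of $\sigma$ given the frames equals $H(\sigma\mid\sigma')$. Hence
\[
H(\pi)\le\frac{2db}{N}|\Lambda|\log q+\sum_zH\bigl(\sigma|_{\text{core }z}\mid\sigma'\bigr).
\]
Every $k$-cube belongs to exactly one of the $k^d$ translates of the tiling $\{ky+Q_k:y\in\Z^d\}$. For each $z$, choose a translate containing on average at most $k^{-d}\langle Y_z\rangle$ new windows of cell $z$. Its cubes that meet the core lie in the cell, so there are at most $(N/k)^d$ of them.

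Given $\sigma'$, a window that is not new has at most $N^d$ possible patterns. So the conditional entropy of one window is at most $\log(2N^d)$ plus $k^d\log q$ times the probability that it is new. Summing over the chosen cubes and over $z$ gives
\[
H(\pi)\le\alpha|\Lambda|+\log q\sum_z\langle Y_z\rangle .
\]
The proposition follows from \eqref{eq:finitevol}, \eqref{eq:new}, and Fatou's lemma.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:slow}}
Put $b(k)=\lceil\exp(k^{3d/4})\rceil$. We claim that $w(b(k))/(k^{2d}w(k))$ is unbounded. Otherwise the function $v(k)=w(k)/(\log k)^3$ would satisfy
\[
v(b(k))\le Ck^{2d}(\log k)^3k^{-9d/4}\,v(k)\le v(k)/2
\]
for all large $k$. Iterating this contradicts $\inf v>0$.

We can therefore choose $k_j\to\infty$ such that $b_j=b(k_j)$ satisfies $b_j\ge k_j\ge\max\{3,r_0\}$ and $w(b_j)\ge8^jk_j^{2d}w(k_j)$. Put
\[
a_j=\frac{2^{-j}}{k_j^{2d}\,w(k_j)},\qquad\beta_j=\frac{2^j}{a_j},\qquad N_j=k_jb_j .
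\]
Then $\beta_j/w(b_j)\le2^{-j}$.

Let $\Theta_j$ be the interaction whose terms are the translates of $g_\zeta$ on the $k_j$-cubes, with parameters $k_j$ and $a_j$. Take the $\Theta_j$ independent. The maximum of $n$ standard exponential variables has mean at most $1+\log n$, so
\[
\E\|\Theta_j\|_w\le k_j^d\,w(k_j)\,a_j\,(1+k_j^d\log q)\le2^{-j}(1+\log q).
\]
Thus $\Theta=\sum_{j\ge1}\Theta_j$ converges almost surely in $\cB_w$.

Fix $\Phi\in\cB_w$, and put $\Psi_j=\Phi+\Theta-\Theta_j$, which is independent of $\Theta_j$. By \eqref{eq:trunc} and \eqref{eq:Sbeta},
\[
s(\Phi+\Theta)\le S_{\beta_j}\bigl(f^{b_j}_{\Psi_j}+f_{\Theta_j}\bigr)+2^{1-j}\|\Psi_j\|_w .
\]
Condition on $\Psi_j$ and apply Proposition~\ref{prop:windows}. This gives
\[
\E\,s(\Phi+\Theta)\le\frac{2d\log q}{k_j}+\frac{\log(2N_j^d)}{k_j^d}+2^{1-j}\bigl(\|\Phi\|_w+1+2\log q\bigr).
\]
The right side tends to $0$, because $\log N_j=O(k_j^{3d/4})$. Hence $s(\Phi+\Theta)=0$ almost surely.

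The law of $\Theta$ does not depend on $\Phi$. It is tight, since $\cB_w$ is a separable Banach space. Its normalized restriction to a compact set of positive measure is the measure required for prevalence. \qed

\section{Interactions of finite range}\label{sec:finite}

\subsection{Proof of Theorem~\ref{thm:finite}~(i)}
Apply Proposition~\ref{prop:windows} with $f=0$, $a=1$, $b=k$, and $N=k^{d+1}$, and let $\beta\to\infty$. By \eqref{eq:Sbeta}, almost surely
\[
s(g_\zeta)\le k^{-d}\bigl(2d\log q+\log2+d(d+1)\log k\bigr).
\]
The law of $g_\zeta$ is equivalent to Lebesgue measure on $\cF_k$. \qed

\subsection{Proof of Theorem~\ref{thm:finite}~(ii)}
The ground states will consist of a rigid grid with a loose block in each of its rooms. No window will see both the grid and a block, so no perturbation in $\cF_k$ can detect where the blocks are.

\emph{Step 1: the model.} Put $\ell=k-1$ and $L=9\ell$. Two sites lie in a common $k$-cube exactly when their distance is at most $\ell$. Reserve a blank symbol, one symbol for each element of $(\Z/9\Z)^d$ with a zero coordinate, and one further symbol for each element of $\{0,1,2,3\}^d$. This uses $1+9^d-8^d+4^d\le q$ symbols.

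The \emph{grid} is the configuration that carries the symbol of $z\bmod9$ at $\ell z$ whenever some coordinate of $z\in\Z^d$ is divisible by $9$, and is blank elsewhere. The \emph{block} carries the symbol of $z$ at $\ell z$ for $z\in\{0,1,2,3\}^d$, and is blank elsewhere. Nonblank sites are called \emph{nodes}. The nodes of the grid lie on hyperplanes, called \emph{walls}, which divide space into \emph{rooms} of side $L$. The symbols at the origin of the grid and of the block are the \emph{anchor} and the \emph{head}.

A $k$-window is \emph{legal} if it occurs in the grid or in the block. Define $f\in\cF_k$ by
\[
f(\sigma)=L^d(21L)^d\,\mathbf 1[\sigma|_{Q_k}\text{ is not legal}]-L^d\,\mathbf 1[\sigma_0\text{ is the anchor}]-\mathbf 1[\sigma_0\text{ is the head}].
\]

\emph{Step 2: local structure.} A nonblank symbol at a given site determines a unique translate of the grid or of the block. If all windows containing that site are legal, then $\sigma$ agrees with this translate within distance $\ell$ of the site.

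Call a site $x$ \emph{clean} if the window on $y+Q_k$ is legal whenever $|y-x|\le10L$. Let $x$ be a clean site carrying the anchor. Since $d\ge2$, the nodes of any translate of the grid within distance $5L$ of $x$ are connected by steps of length $\ell$. The nodes of a block are connected in the same way. So every nonblank site within $2L$ of $x$ extends to a whole block, or to the part of a grid within $5L$ of $x$, and $\sigma$ agrees with this object within distance $\ell$ of its nodes. Two such objects coincide if they have nodes at distance at most $\ell$. This has three consequences.
\begin{enumerate}
\item[(a)] Only one grid occurs. Indeed, a wall of one grid orthogonal to the first axis crosses a wall of another orthogonal to the second axis at a point within $L$ of $x$. Both have nodes within $\ell/2$ of that point. In particular, the cubes $x+Q_L$ attached to distinct clean anchors are disjoint.
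\item[(b)] Every node of a block is at distance more than $\ell$ from every wall. So a block lies in one room, and the coordinates of its head, measured from the lowest corner of that room, lie in $(\ell,5\ell)$.
\item[(c)] The cube $x+Q_L$ contains at most one head. Indeed, two heads there would be at distance less than $4\ell$, and their blocks would have nodes at distance at most $\ell$.
\end{enumerate}

Call $x+Q_L$ \emph{full} if $x$ is a clean anchor and the cube contains a head. Consider the windows on $y+Q_k$ for $y$ in a full cube. By (b), they meet no block from another room. They include all windows that meet the block of this room, and those windows contain no node of the grid. Their multiset is thus obtained from that of the bare grid by exchanging blank windows for the nonblank windows of the block. It is therefore the same for all full cubes. For $g\in\cF_k$, let $\bar g$ be the average of $g$ over this multiset.

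\emph{Step 3: the energy.} Let $\mu\in\cM$. Let $v$ be the density of illegal windows, $\kappa$ the density of clean anchors, and $\rho$ the density of anchors of full cubes. Sites that are not clean have density at most $(21L)^dv$, so anchors have density at most $\kappa+(21L)^dv$. By (a) and (c), heads have density at most $\rho+1-L^d\kappa$. Hence $\mu(f)\ge-1-\rho$.

Full cubes cover a fraction $L^d\rho$ of the sites, so $|\mu(g)-\bar g|\le2\|g\|_\infty(1-L^d\rho)$ for $g\in\cF_k$. If $\|g\|_\infty<1/(2L^d)$, it follows that
\[
\mu(f+g)\ge-1-L^{-d}+\bar g+\bigl(L^{-d}-2\|g\|_\infty\bigr)(1-L^d\rho)\ge-1-L^{-d}+\bar g .
\]

Finally, translate the grid uniformly at random. In each room, independently, place one block with its head uniform among the $(4\ell-1)^d$ positions allowed by (b). All windows of this configuration are legal and $\rho=L^{-d}$, so its law attains the lower bound. It is therefore a ground state of $f+g$, and
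\[
s(f+g)\ge L^{-d}\log\bigl((4\ell-1)^d\bigr)\ge d\,(9k)^{-d}\log k
\]
whenever $\|g\|_\infty<1/(2L^d)$. \qed

\end{document}
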